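\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\K{{\mathsf K}}
\def\d{\partial}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Scale covariance without Lorentz covariance\\ in two-dimensional Haag-Kastler nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in two dimensions a scale covariant theory with positive energy and finite signal speed
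need not be Lorentz covariant, nor a product of conformal theories with different speeds.
Our counterexamples have a local stress-energy tensor, a scale current and finitely many fields of each dimension.
They satisfy Haag duality, the split property and the Bisognano-Wichmann property for dilations.
For theories whose signals all travel in one direction we use half-sided modular inclusions to find what holds instead.
The Hamiltonian is the charge of a field of dimension two, it splits into commuting local charges labelled by finitely many speeds,
and the theory is a product of conformal ones exactly when the energy current is itself conserved.
\end{abstract}

\section{Introduction}
Many systems look relativistic at long distances although their microscopic laws are not,
and it is an old proposal that Lorentz symmetry emerges under the renormalization group \cite{CN83, AD11}.
At a fixed point this becomes a sharp question. Suppose that a quantum field theory is covariant under translations
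and under the dilations $(t,x)\mapsto(\lambda t,\lambda x)$, has positive energy, and transmits signals at finite speed.
Must it be Lorentz covariant? There is a trivial obstruction, since two conformal theories with different speeds of light
can be put side by side. In $1+1$ dimensions the problem is whether this is the only one.

The physics literature points in both directions. Sibiryakov \cite{Sib14} argued that, under standard assumptions on the spectrum of states and operators,
such a theory always carries one or several copies of the conformal algebra.
Lian, Qi and Yang \cite{LQY19} later studied chiral fermions with a quartic interaction which is scale invariant and has no apparent Lorentz symmetry,
and solved the model for a large number of flavours. Hu and Lian \cite{HL22} treated current-current interactions of the same kind.
To our knowledge, neither answer has been established mathematically.

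The rigorous results have the relativistic structure among their hypotheses.
Borchers \cite{Bor92} obtained Lorentz boosts from modular groups, assuming the relativistic spectrum condition,
which already excludes products with different speeds.
Morinelli and Tanimoto \cite{MT19} gave an operator-algebraic counterpart of the Zamolodchikov-Polchinski theorem \cite{Zam86, Pol88, Nak15},
passing from Poincar\'e and dilation covariance to M\"obius covariance.
Their idea is that, when the dilations form the modular group of the future cone, a subregion which dilations map into itself gives a half-sided modular inclusion.
The modular groups of such regions supply symmetries that were not assumed, and a duality property makes them act on bounded regions.

We apply this idea without Lorentz covariance, with intersections of translated future cones in place of the half-bands of \cite{MT19}.
We first treat nets whose signals all move in one direction. Their time-zero net is a chiral M\"obius covariant net.
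If it is generated by a vertex operator algebra, we prove the following.
\begin{itemize}
\item The Hamiltonian $H$ is the charge of a unique quasi-primary field of dimension two (Theorem \ref{th:class}).
\item There are finitely many speeds $v_i$ and commuting positive local charges $P_i$ with $P=\sum P_i$ and $H=\sum v_iP_i$,
which describe all finite intersections of cone algebras (Theorem \ref{th:speeds}).
\item The net is a product of conformal theories if and only if the energy current is a conserved density (Theorem \ref{th:product}).
This is the case if the net has a Lorentz boost (Theorem \ref{th:boost}).
\end{itemize}
We then answer the question in the negative (Theorem \ref{th:main}).
For the $\mathrm{SU}(2)$ current algebra at level $k\ge3$, $k\neq4$, and distinct $\lambda_1,\lambda_2,\lambda_3>0$, the Hamiltonian with density
proportional to $\sum_a\lambda_a:\!J^aJ^a\!:$ defines a net with all the properties named in the abstract.
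It has no Lorentz boost for any speed of light, and none of its fields of dimension two is chiral. There is also a parity invariant version.

Section \ref{prelim} fixes the setting, Section \ref{structure} contains the structure theory and Section \ref{counter} the counterexamples.
Section \ref{comments} compares the hypotheses with earlier work and lists what remains open.
A lemma on pointlike vectors is proved in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}
\subsection{Half-sided modular inclusions}
Fix a unit vector $\Omega$ in a Hilbert space $\H$. For a von Neumann algebra $\N$, let $\K(\N)$ be the closure of $\{x\Omega:x=x^*\in\N\}$.
Modular objects always refer to $\Omega$.
An inclusion $\N\subset\M$, with $\Omega$ cyclic and separating for both, is a \textbf{half-sided modular inclusion (HSMI)} if
$\Ad\Delta_\M^{-it}(\N)\subset\N$ for $t\ge0$.

\begin{theorem}[\cite{Wie93, AZ05}]\label{th:hsmi}
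For a HSMI there is a unique one-parameter group $T(s)=e^{isQ}$ with $\Delta_\N^{it}\Delta_\M^{-it}=T(1-e^{-2\pi t})$.
It fixes $\Omega$ and satisfies $Q\ge0$, $\N=\Ad T(1)(\M)$ and
\begin{equation}\label{eq:borchers}
\Delta_\M^{it}T(s)\Delta_\M^{-it}=T(e^{-2\pi t}s),\qquad J_\M T(s)J_\M=T(-s).
\end{equation}
\end{theorem}

\begin{theorem}[\cite{BGL02, Lon08}]\label{th:converse}
Let a standard real subspace $\K$ and a group $T(s)=e^{isQ}$ satisfy \eqref{eq:borchers} with the modular objects of $\K$.
If $Q\ge0$, then $T(s)\K\subset\K$ for $s\ge0$.
\end{theorem}

The next lemma is folklore. It lets us return from real subspaces to algebras.
\begin{lemma}\label{lm:lift}
Let $\N_1,\N_2\subset\mathcal R$ with $\Omega$ separating for $\mathcal R$. If $\K(\N_1)\subset\K(\N_2)$, then $\N_1\subset\N_2$.
\end{lemma}
\begin{proof}
For $x=x^*\in\N_1$ choose $x_n=x_n^*\in\N_2$ with $x_n\Omega\to x\Omega$.
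Then $x_n\to x$ pointwise on $\mathcal R'\Omega$, which is dense and hence a core for $x$.
So $x_n\to x$ in the strong resolvent sense, and $x\in\N_2$.
\end{proof}

\subsection{Haag-Kastler nets without Lorentz covariance}
Let $I\mapsto\A(I)$ assign von Neumann algebras on $\H$ to the bounded open intervals of the time-zero line.
For open $E\subset\RR$, let $\A(E)$ be generated by the $\A(I)$ with $I\subset E$.
We speak of a \textbf{scale covariant net} if (HK1)--(HK6) below hold.
\begin{enumerate}[{(HK}1{)}]
\item \textbf{Isotony and locality.} $\A(I)$ increases with $I$, and the algebras of disjoint intervals commute.
\item \textbf{Covariance.} There are strongly continuous unitary groups $U(t,x)=e^{i(tH+xP)}$ and $D(\lambda)$, $\lambda>0$, with
$D(\lambda)U(z)D(\lambda)^*=U(\lambda z)$ for $z=(t,x)$, $\Ad U(0,x)(\A(I))=\A(I+x)$ and $\Ad D(\lambda)(\A(I))=\A(\lambda I)$.
\item \textbf{Positive energy and vacuum.} $H\ge0$. The vector $\Omega$ is invariant under $U$ and $D$, is unique up to a phase with this property, and is cyclic for each $\A(I)$.
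\item \textbf{Finite speed.} There is $c>0$ with $\Ad e^{itH}(\A(a,b))\subset\A(a-c|t|,b+c|t|)$.
\item \textbf{Haag duality.} $\A(I)'=\A(\RR\setminus\bar I)$ for intervals and half-lines $I$.
\end{enumerate}
For open $O\subset\RR^2$, let $\mathfrak A(O)$ be generated by the algebras $\Ad e^{itH}(\A(I))$ with $\{t\}\times I\subset O$.
This net is translation and dilation covariant, and local with respect to the speed $c$. The algebra of the double cone over $I$ is $\A(I)$.
\begin{enumerate}[{(HK}1{)}]\setcounter{enumi}{5}
\item \textbf{Bisognano-Wichmann property for dilations.} There is an open convex cone $C$ containing the positive time axis
such that $\Omega$ is separating for $\mathfrak A(C)$ and $\Delta^{is}_{\mathfrak A(C)}=D(e^{-2\pi s})$.
\end{enumerate}
We call the net \textbf{one-way} if $C$ can be chosen to contain the positive $x$-axis as well.
A linear map $\Lambda$ of $\RR^2$ is a \textbf{symmetry} if there is a unitary $B$ with $B\Omega=\Omega$, $BU(z)B^*=U(\Lambda z)$ and $\Ad B(\mathfrak A(O))=\mathfrak A(\Lambda O)$.
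We put $\M=\A(0,\infty)$ and $\M_a=\A(a,\infty)$, and write $\Delta,J$ for the modular objects of $\M$.

\begin{proposition}\label{pr:mob}
In a one-way net, $\M=\mathfrak A(C)$ and $P\ge0$, and $I\mapsto\A(I)$ extends to a strongly additive M\"obius covariant net on $S^1$.
\end{proposition}
\begin{proof}
The subalgebra $\M\subset\mathfrak A(C)$ is invariant under the modular group and has $\Omega$ as a cyclic vector, so it equals $\mathfrak A(C)$ by Takesaki's theorem.
Hence $\M_1\subset\M$ is a HSMI, with generator $P$. By (HK5), $\A(a,b)=\M_a\cap\M_b'$, so $\Omega$ is cyclic for the relative commutant.
Such a HSMI defines a strongly additive M\"obius covariant net with these local algebras \cite[Corollary 1.9]{GLW98}.
\end{proof}

For one-way nets we add a finiteness condition.
\begin{enumerate}[{(HK}1{)}]\setcounter{enumi}{6}
\item \textbf{Fields.} The net of Proposition \ref{pr:mob} is generated by a strongly local, simple unitary vertex operator algebra
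$V=\bigoplus_{n\ge0}V_n$ in the sense of \cite{CKLW18}. In particular $\dim V_n<\infty$.
\end{enumerate}

\subsection{Fields on the line}
Let $\omega\in V_2$ be the conformal vector and $\d=L_{-1}$, which is injective on $V_n$ for $n\ge1$.
We recall from \cite{Kac98} that $a_{(0)}$ is a derivation of all products, that $(\d a)_{(n)}=-na_{(n-1)}$, and the skew-symmetry formula
\begin{equation}\label{eq:skew}
a_{(n)}b=\sum_{j\ge0}\frac{(-1)^{n+j+1}}{j!}\,\d^j\big(b_{(n+j)}a\big).
\end{equation}
For $a,b\in V_2$ put $a\cdot b=\frac12a_{(1)}b$. If $w\in V_2$ is quasi-primary ($L_1w=0$), then \eqref{eq:skew} gives
\begin{equation}\label{eq:cons}
w_{(0)}\omega=\d w,\qquad w_{(0)}w=\d(w\cdot w).
\end{equation}

Through the Cayley transform, each $a\in V_n$ gives a field $a(x)$ of dimension $n$ on $\RR$.
The operators $a(f)$, $f\in C_c^\infty(I)$, preserve $C^\infty(L_0)$, and their closures are affiliated with $\A(I)$.
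We normalize them so that $(\d a)(x)=\frac d{dx}a(x)$ and
\begin{equation}\label{eq:comm}
[a(f),b(g)]=2\pi i\sum_{j\ge0}\frac1{j!}\,(a_{(j)}b)(f^{(j)}g).
\end{equation}
We call $a$ \textbf{Hermitian} if $a(f)$ is symmetric for real $f$. In that case $a(f)\Omega\in\K(I):=\K(\A(I))$ for real $f\in C_c^\infty(I)$.
The Hermitian vectors form a real form of $V_n$.
A \textbf{Virasoro vector} is a non-zero Hermitian quasi-primary $e\in V_2$ with $e\cdot e=e$.

As a representation of the spatial translations and the dilations,
\[
\H\ominus\CC\Omega=L^2(\RR_+,dp/p)\otimes\E,\qquad P=p\otimes1,\qquad (D(\lambda)F)(p)=F(\lambda p).
\]
The operators commuting with both groups are those of the form $1\otimes u$. For $a\in V_n$, $n\ge1$, there is $\xi_a\in\E$ with
\[
a(f)\Omega=\hat f(p)\,p^n\otimes\xi_a,\qquad \hat f(p)=\int f(x)e^{ipx}dx .
\]
The map $a\mapsto\xi_a$ is injective on $V_n$, and $\xi_{\d a}=i\xi_a$. Its range $\E_n$ is finite-dimensional, and $\bigcup_n\E_n$ is dense in $\E$.

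\section{The structure of one-way nets}\label{structure}
In this section $\A$ is a strongly additive net generated by a vertex operator algebra $V$ as in (HK7),
with its translations $e^{ixP}$ and dilations $D(e^{-2\pi s})=\Delta^{is}$.
Let $\G$ be the set of self-adjoint operators $Q$ such that $e^{itQ}$ fixes $\Omega$, commutes with $e^{ixP}$,
satisfies $D(\lambda)e^{itQ}D(\lambda)^*=e^{i\lambda tQ}$, and has finite speed as in (HK4).

\subsection{Classification of the dynamics}
\begin{lemma}\label{lm:G}
\begin{enumerate}[(a)]
\item Each $Q\in\G$ has the form $p\otimes q$ with $q$ bounded, and $JQJ=Q$.
\item $\G$ is a real vector space under addition of the operators $q$.
\item For $Q\in\G$, $\Ad e^{iQ}(\M)\subset\M$ if and only if $Q\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a one-parameter group $T$ fixes $\Omega$, satisfies the first relation in \eqref{eq:borchers}, and that $\N=\Ad T(1)(\M)\subset\M$.
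By dilating, $\Ad T(s)(\M)\subset\M$ for all $s\geq0$. So $\N\subset\M$ is a HSMI with $\Delta_\N^{it}\Delta^{-it}=T(1-e^{-2\pi t})$.
By Theorem \ref{th:hsmi}, the generator of $T$ is positive and commutes with $J$.

This applies to the generators $cP\pm Q$. Hence $JQJ=Q$, and $QP^{-1}$ is bounded on $\Omega^\perp$.
It commutes with translations and dilations, which proves (a).

For (b), the Trotter formula for $Q_1+Q_2$ converges in norm on each bounded spectral subspace of $P$, hence strongly.
Each approximant enlarges intervals by at most $(c_1+c_2)|t|$ on either side, and so does the limit.

The first paragraph proves one direction of (c). If $Q\ge0$, then $e^{iQ}\K(\M)\subset\K(\M)$ by (a) and Theorem \ref{th:converse}.
Both $\M$ and $\Ad e^{iQ}(\M)$ lie in $\M_{-c}$, so Lemma \ref{lm:lift} applies.
\end{proof}

For $H=p\otimes h\in\G$, let $X=[v_-,v_+]$ be the convex hull of the spectrum of $h$.
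We identify $z=(t,x)$ with the affine function $\ell(v)=x+tv$ and write
\[
P(\ell)=xP+tH=p\otimes\ell(h),\qquad \M_\ell=\Ad e^{iP(\ell)}(\M).
\]
By Lemma \ref{lm:G}(c), $\M_\ell\subset\M_{\ell'}$ if and only if $\ell\ge\ell'$ on $X$. It follows that
\begin{equation}\label{eq:cone}
\mathfrak A(C)=\M\quad\text{for}\quad C=\{\ell:\ell>0\text{ on }X\},
\end{equation}
and from now on $C$ denotes this cone. Thus each $H\in\G$ with $v_->0$ defines a one-way net satisfying (HK1)--(HK7).
Conversely, the Hamiltonian of such a net lies in $\G$. It has $v_->0$, because translations in directions near the time axis map $\M$ into itself.

\begin{lemma}\label{lm:vir}
For each Virasoro vector $e$ there is $P_e\in\G$ with $P_e\ge0$ and $iP_e\,a(f)\Omega=(e_{(0)}a)(f)\Omega$ for all $a\in V$.
\end{lemma}
\begin{proof}
The fields $e$ and $\omega-e$ commute, and each is a stress-energy tensor or zero. The first integrates to a projective positive energy representation $U_e$
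of the covering of $\mathrm{Diff}(S^1)$, with $U_e(\gamma)\in\A(I)$ for $\gamma$ supported in $I$ \cite{CKLW18}.
Let $P_e\ge0$ generate the translations $\tau_s$ in $U_e$.
It annihilates $\Omega$, commutes with $P$ and has the required dilation covariance.
Given $(a,b)$ and $s\neq0$, write $\tau_s=\gamma\gamma'$, with $\gamma$ supported in $(a-2|s|,b+2|s|)$ and $\gamma'$ trivial near $[a,b]$.
Then $U_e(\gamma')$ commutes with $\A(a,b)$, so (HK4) holds with $c=2$.
Finally, $P_e$ has the same commutator with $a(f)$ as $-\frac1{2\pi}e(g)$, where $g=1$ near $\supp f$. Now use \eqref{eq:comm}.
\end{proof}

\begin{theorem}\label{th:class}
For each $H\in\G$ there is a unique Hermitian quasi-primary $w\in V_2$ such that
\begin{equation}\label{eq:eom}
iH\,a(f)\Omega=(w_{(0)}a)(f)\Omega,\qquad a\in V.
\end{equation}
The map $H\mapsto w$ is linear and injective, and its range contains all Virasoro vectors. In particular $\dim\G<\infty$.
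\end{theorem}
\begin{proof}
Let $a\in V_n$ be Hermitian and $f\in C_c^\infty(I)$ real. For small $t$ we have $e^{itH}a(f)\Omega\in\K(I)$, hence $iHa(f)\Omega\in\K(I)$.
By Lemma \ref{lm:point} there is a Hermitian $\delta a\in V_{n+1}$ with $iHa(f)\Omega=(\delta a)(f)\Omega$.
Extend $\delta$ linearly, with $\delta\Omega=0$. It commutes with $\d$.

Let $a,b$ be Hermitian, $f,g\in C_c^\infty(I)$ real, and $y\in\A(I)'$.
For small $t$ the closure of $e^{itH}a(f)e^{-itH}$ is symmetric and affiliated with $\A(I)$. Therefore
\[
\<y\Omega,e^{itH}a(f)b(g)\Omega\>=\<y\,e^{itH}a(f)\Omega,\,e^{itH}b(g)\Omega\>.
\]
Differentiating at $t=0$ and using that $\A(I)'\Omega$ is dense, we get
\[
iHa(f)b(g)\Omega=(\delta a)(f)b(g)\Omega+a(f)(\delta b)(g)\Omega .
\]
Subtract the same identity with the factors exchanged, insert \eqref{eq:comm}, and take $f=1,x,x^2,\dots$ near $\supp g$. This gives
$\delta(a_{(j)}b)=(\delta a)_{(j)}b+a_{(j)}\delta b$ for $j\ge0$.

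The rest is the familiar argument that derivations of non-zero degree are zero modes, cf.\ \cite{HQ20}.
Put $r=\delta\omega\in V_3$. The cases $a=\omega$, $j=0,1$ read $r_{(0)}=0$ and $r_{(1)}=-\delta$. By \eqref{eq:skew},
\[
0=r_{(0)}\omega=2\d r-\tfrac12\d^2L_1r+\tfrac16\d^3L_2r .
\]
Hence $r=\d w$ for some $w\in V_2$, and $\delta=-(\d w)_{(1)}=w_{(0)}$.
Adding an element of $\d V_1$ does not change $w_{(0)}$, so we may take $w$ quasi-primary.
Then $\d w=\delta\omega$ by \eqref{eq:cons}, which shows that $w$ is unique and Hermitian.
Equation \eqref{eq:eom} determines $h$ on a dense subspace, and the claim on the range is Lemma \ref{lm:vir}.
\end{proof}

For an affine vertex operator algebra, the Hermitian quasi-primaries of weight two are spanned by squares of currents, which are multiples of Virasoro vectors.
So $H\mapsto w$ is then a bijection.

Equation \eqref{eq:eom} is the equation of motion $\d_ta=w_{(0)}a$.
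We call $a$ a \textbf{conserved density} if $w_{(0)}a\in\d V$, and \textbf{chiral} if $w_{(0)}a=v\,\d a$ for some $v\in\RR$.
By \eqref{eq:cons},
\begin{equation}\label{eq:set}
\d_t\omega=\d_xw,\qquad \d_tw=\d_x(w\cdot w),\qquad \d_t(x\omega+tw)=\d_x(xw+t\,w\cdot w).
\end{equation}
So every such net has a local stress-energy tensor and a scale current. Up to normalization, $w$ is the energy density and $w\cdot w$ the \textbf{energy current}.
In terms of $\E$, the first two equations say that $h\xi_\omega=\xi_w$ and $h^2\xi_\omega=\xi_{w\cdot w}$.

\subsection{Intersections of cone algebras}
We now obtain further symmetries from the modular groups of intersections of the algebras $\M_\ell=\mathfrak A(C+z)$.
The commutation relations we are after resemble those of modular intersections \cite{Wie97} and those found for null cuts in \cite{CTT17}.

\begin{lemma}\label{lm:convex}
$\M_\ell\cap\M_{\ell'}\subset\M_{\theta\ell+(1-\theta)\ell'}$ for $0\le\theta\le1$.
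\end{lemma}
\begin{proof}
We may assume $\ell'=0$. The spectral projections $E_\pm$ of $P(\ell)$ for $(0,\infty)$ and $(-\infty,0]$ commute with $\Delta$ and $J$,
so $\K(\M)=E_+\K(\M)\oplus E_-\K(\M)$.
By Theorem \ref{th:converse}, $e^{isP(\ell)}E_+\K(\M)$ decreases with $s$, while $e^{isP(\ell)}E_-\K(\M)$ increases.
Hence $\K(\M)\cap\K(\M_\ell)\subset\K(\M_{\theta\ell})$.
All the algebras lie in some $\M_a$, so Lemma \ref{lm:lift} applies.
\end{proof}

\begin{theorem}\label{th:speeds}
Let $H\in\G$. There are $v_-=v_1<\dots<v_n=v_+$ and linearly independent, commuting, positive $P_1,\dots,P_n\in\G$ such that
$P=\sum_iP_i$, $H=\sum_iv_iP_i$, and
\[
\M_{\ell_1}\cap\dots\cap\M_{\ell_m}=\Ad\exp\Big(i\sum_i\max_j\ell_j(v_i)\,P_i\Big)(\M)
\]
for all affine functions $\ell_1,\dots,\ell_m$.
\end{theorem}
\begin{proof}
We may assume $v_-<v_+$. For $\eta=\max_j\ell_j$ on $X$, put $\M_\eta=\bigcap_j\M_{\ell_j}$.
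By the minimax theorem, an affine $\ell\le\eta$ is dominated on $X$ by a convex combination of the $\ell_j$.
So by Lemma \ref{lm:convex}, $\M_\eta$ depends only on $\eta$ and decreases as $\eta$ increases.

Let $\eta\ge0$. Since $\Ad D(\lambda)(\M_\eta)=\M_{\lambda\eta}$ and $\M_\eta\supset\M_{\|\eta\|_\infty}$, the inclusion $\M_\eta\subset\M$ is a HSMI.
Let $T_\eta(s)=e^{isP(\eta)}$ be its group. For affine $\eta$ this agrees with our earlier notation.
We have $T_{\lambda\eta}(s)=T_\eta(\lambda s)$, and $\Ad T_\eta(s)(\M)=\M_{s\eta}$ for $s\ge0$.

Suppose that two such functions satisfy
\begin{equation}\label{eq:geom}
\Ad T_\eta(s)(\M_{\lambda\eta'})=\M_{s\eta+\lambda\eta'},\qquad s,\lambda\ge0 .
\end{equation}
Then $\Delta^{it}_{\M_{\lambda(\eta+\eta')}}=T_\eta(\lambda)\Delta^{it}_{\M_{\lambda\eta'}}T_\eta(-\lambda)$.
Multiply by $\Delta^{-it}$ on the right and put $s=\lambda(1-e^{-2\pi t})$. Theorem \ref{th:hsmi} yields
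\[
T_{\eta+\eta'}(s)=T_\eta(\lambda)\,T_{\eta'}(s)\,T_\eta(-\lambda)\,T_\eta(s)\qquad\text{for all }\lambda>\max(s,0).
\]
The left side does not depend on $\lambda$. Hence $T_\eta$ and $T_{\eta'}$ commute, and $T_{\eta+\eta'}=T_\eta T_{\eta'}$.

Now \eqref{eq:geom} holds for affine $\eta\ge0$ by translation covariance. So every $T_{\eta'}$ commutes with all translations.
Therefore $\Ad T_\eta(s)(\M_\ell)=\M_{s\eta+\ell}$ for all $\eta\ge0$, $s\geq 0$ and affine $\ell$, and taking intersections gives \eqref{eq:geom} in general.
In particular $\M_{a+s\|\eta\|_\infty}\subset\Ad T_\eta(s)(\M_a)\subset\M_a$ for $s\ge0$.
As $\A(a,b)=\M_a\cap\M_b'$, the group $T_\eta$ has finite speed, and $P(\eta)\in\G$.

Let $\F$ be the space of continuous piecewise affine functions on $X$. Each is a difference of two non-negative convex ones,
so $P(\cdot)$ extends to a linear map $\F\to\G$ with commutative range. Put $\M_f=\Ad e^{iP(f)}(\M)$. Then
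\[
\M_f\cap\M_g=\M_{\max(f,g)},\qquad f,g\in\F,
\]
because adding a common convex function reduces this to the definition of $\M_\eta$.
By Lemma \ref{lm:G}(c), $f\ge0$ implies $P(f)\ge0$.
Moreover $P(f)=0$ implies $\M_{|f|}=\M_f\cap\M_{-f}=\M$, hence $P(|f|)=0$ by the same lemma.

Call a relatively open set $Y\subset X$ null if $P(f)=0$ for all $f$ supported in $Y$, and let $Z$ be the complement of the union of the null sets.
Given finitely many points of $Z$, choose $f_j\ge0$ supported in disjoint neighbourhoods of them, with $P(f_j)\ne0$.
These operators are linearly independent: $P(\sum c_jf_j)=0$ implies $\sum|c_j|P(f_j)=0$.
By Theorem \ref{th:class}, $Z$ is therefore a finite set $\{v_1,\dots,v_n\}$.

If $f$ vanishes near $Z$, then $|f|$ is bounded by a finite sum of functions supported in null sets, so $P(f)=0$.
Since $\pm P(f)\le\|f\|_\infty P$, the same holds if $f$ vanishes on $Z$. Hence $P(f)=\sum_if(v_i)P_i$ with $P_i$ as stated.
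Finally $v_1P\le H\le v_nP$, which forces $v_1=v_-$ and $v_n=v_+$.
\end{proof}

\subsection{Criteria for conformal and Lorentz symmetry}
We say that the net is a \textbf{product of conformal theories} if $\omega=\sum e_i$ and $w=\sum u_ie_i$,
with $u_i\in\RR$ and mutually commuting Virasoro vectors $e_i$.
Then $e_i$ is chiral with speed $u_i$, and the symmetry algebra contains one Virasoro algebra for each $i$.
We do not require that the net factorizes, which only strengthens the negative result below.

\begin{theorem}\label{th:product}
The net defined by $H\in\G$ is a product of conformal theories if and only if $w\cdot w$ is a conserved density.
\end{theorem}
\begin{proof}
In a product, $w\cdot w=\sum u_i^2e_i$ is conserved. For the converse, let $b\in V_2$ be quasi-primary with $w_{(0)}b=\d b'$.
Then $[w_{(0)},b_{(0)}]=(\d b')_{(0)}=0$. Applying this to $\omega$ gives $b_{(0)}w=w_{(0)}b=\d b'$.
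Applying $L_1^2$ to the latter gives $2b_{(2)}w=2w_{(2)}b=6L_1b'$.
But $b_{(2)}w=-w_{(2)}b$ by \eqref{eq:skew}, so $b'$ is quasi-primary.

By \eqref{eq:cons} and the hypothesis, we thus have quasi-primaries $b_0=\omega,b_1=w,\dots,b_N$ with $w_{(0)}b_i=\d b_{i+1}$ for $i<N$, where $N=3$.
Suppose we have them for some $N\ge3$. For $1\le i,j<N$ the operator $(b_i)_{(0)}$ commutes with $w_{(0)}$ and $\d$, and $\d^jb_j=w_{(0)}^j\omega$. So
\[
\d^{i+j-1}\big((b_i)_{(0)}b_j\big)=w_{(0)}^{i+j}\omega .
\]
For $\{i,j\}=\{2,N-1\}$ the right side is $\d^Nw_{(0)}b_N$. Hence
$(b_2)_{(0)}b_{N-1}=(b_{N-1})_{(0)}b_2=w_{(0)}b_N$.
The sum of the first two lies in $\d V_2$ by \eqref{eq:skew}. So $b_N$ is conserved, and the sequence continues indefinitely.

Thus $h^n\xi_\omega=\xi_{b_n}\in\E_2$ for all $n$. As $\E_2$ is finite-dimensional, $\xi_\omega$ is a finite sum of eigenvectors $\xi_{e_i}$ of $h$,
with distinct eigenvalues $u_i$ and with $e_i$ in the real span of the $b_n$.
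So $\omega=\sum e_i$, $w=\sum u_ie_i$ and $w_{(0)}e_i=u_i\d e_i$.
For $c_n=(e_i)_{(n)}e_j$ the derivation property gives
\[
(w_{(0)}-u_j\d)\,c_n=-n(u_i-u_j)\,c_{n-1}.
\]
Since $c_4=0$, we get $c_n=0$ for all $n\ge0$ if $i\ne j$. So the $e_i$ commute, and $e_i\cdot e_i=\omega\cdot e_i=e_i$.
\end{proof}

\begin{theorem}\label{th:boost}
Let $H\in\G$ with $v_-<v_+$. If the net has a symmetry $\Lambda$ with $\det\Lambda>0$ which is not a dilation, then $w\cdot w\in\Span\{\omega,w\}$.
\end{theorem}
\begin{proof}
Let $B$ implement $\Lambda$, so that $BP(\ell)B^*=P(\Lambda\ell)$. Positivity is preserved, so $\Lambda C=C$.
By \eqref{eq:cone}, $\Ad B(\M)=\M$, hence $B$ commutes with $\Delta$ and with the dilations.
The affine function $r=\Lambda1$ is strictly positive on $X$.
Define a unitary $R$ on $\Omega^\perp$ by $R(F\otimes\xi)(p)=F(p\,r(h))\xi$.
Then $R^*B$ commutes with $P$ and with the dilations, so $B=R(1\otimes u)$ on $\Omega^\perp$ for a unitary $u$, and
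\begin{equation}\label{eq:u}
u\,\ell(h)\,u^*=(\Lambda\ell)(h)\,r(h)^{-1}.
\end{equation}

We claim that $r(h)^2u\,\E_2\subset\E_2$. By covariance and (HK4), there is $\kappa$ with $\Ad B(\A(-\epsilon,\epsilon))\subset\A(-\kappa\epsilon,\kappa\epsilon)$ for all $\epsilon>0$.
Take a Hermitian $a\in V_2$, a real $f\in C_c^\infty(-1,1)$ with $\int f=1$, and $f_\epsilon=\epsilon^{-1}f(\cdot/\epsilon)$.
For real $g\in C_c^\infty(I)$ and small $\epsilon$, the vector
\[
\int g(x)\,e^{ixP}Ba(f_\epsilon)\Omega\,dx=\hat g(p)\,p^2\,\hat f(\epsilon p\,r(h))\,r(h)^2u\,\xi_a
\]
lies in $\K(I)$. It converges to $\hat g(p)p^2\otimes r(h)^2u\xi_a$ as $\epsilon\to0$, and Lemma \ref{lm:point} proves the claim.

The space $\mathcal S=\{\xi:\xi,h\xi,h^2\xi\in\E_2\}$ is finite-dimensional and contains $\xi_\omega$.
For $\xi\in\mathcal S$ and affine $\ell,\ell'$, \eqref{eq:u} gives
\[
(\Lambda\ell)(h)\,(\Lambda\ell')(h)\,u\xi=r(h)^2u\,\ell(h)\ell'(h)\,\xi\in\E_2 .
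\]
Hence $u\mathcal S=\mathcal S$. Let $\Pi$ be the projection onto $\mathcal S$, and consider the finite measure $\mu(Y)=\Tr(\Pi\chi_Y(h))$ on $X$.

As $\det\Lambda>0$, the map $\Lambda$ multiplies $v-v_-$ and $v_+-v$ by positive constants $\alpha\neq\beta$.
By \eqref{eq:u}, $\mu$ is invariant under the map of $X$ which multiplies $(v-v_-)/(v_+-v)$ by $\alpha/\beta$.
A finite invariant measure for this map is concentrated on $\{v_-,v_+\}$.
So $(h-v_-)(h-v_+)\xi_\omega=0$, which is the assertion.
\end{proof}

\section{Counterexamples}\label{counter}
\subsection{Anisotropic current algebras}
Let $V$ be the simple affine vertex operator algebra of $\mathrm{SU}(2)$ at level $k$, generated by $J^1,J^2,J^3$ with
$J^a_{(0)}J^b=i\sum_c\epsilon_{abc}J^c$ and $J^a_{(1)}J^b=\frac k2\delta_{ab}\Omega$.
It is strongly local \cite{CKLW18}, and its net is split and strongly additive, even completely rational \cite{Was98, Xu00, KLM01}.
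For a polynomial $q(x_1,x_2,x_3)$, let $q(J)\in V$ be the symmetrized product of the modes $J^a_{-1}$ applied to $\Omega$.
The vectors $e_a=\frac1k(J^a_{-1})^2\Omega$ are Virasoro vectors, and $\omega=\frac k{k+2}\sum_ae_a$.
From now on we assume
\[
k\ge3,\quad k\ne4,\qquad w=\sum_a\lambda_ae_a\quad\text{with distinct }\lambda_1,\lambda_2,\lambda_3>0 .
\]
We use that $(J^1_{-1}+iJ^2_{-1})^m\Omega\ne0$ for $m\le k$. It implies that every vector of $V_2$ is uniquely of the form $q(J)+\d j$,
with $q$ a quadratic form and $j\in V_1$. It also implies that $q(J)\neq0$ for every non-zero harmonic cubic $q$.

\begin{lemma}\label{lm:indep}
The vectors $\omega$, $w$ and $w\cdot w$ are linearly independent elements of $\Span\{e_a\}$.
\end{lemma}
\begin{proof}
The vector $(e_a)_{(2)}e_b\in V_1$ is invariant under the rotations by $\pi$ about the three axes, so it vanishes. By \eqref{eq:skew}, $e_a\cdot e_b=e_b\cdot e_a$.
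From $\omega\cdot e_2=e_2=e_2\cdot e_2$ we get $e_1\cdot e_2+e_2\cdot e_3=\frac2ke_2$, and cyclically.
Hence $e_1\cdot e_2=\frac1k(e_1+e_2-e_3)$, and cyclically. With $\sigma_1=\sum\lambda_a$ and $\sigma_2=\sum_{a<b}\lambda_a\lambda_b$, this gives
\[
w\cdot w=\Big(1-\frac4k\Big)\sum_a\lambda_a^2e_a+\frac{4\sigma_1}k\,w-\frac{2\sigma_2}k\sum_ae_a .
\]
The Vandermonde determinant of the $\lambda_a$ is non-zero.
\end{proof}

\begin{lemma}\label{lm:cons}
The conserved densities in $V_2$ are the elements of $\Span\{\omega,w\}+\d V_1$. No non-zero element of $V_2$ is chiral.
\end{lemma}
\begin{proof}
Let $q=\sum\lambda_ax_a^2$, and let $\{\cdot,\cdot\}$ be the Poisson bracket with $\{x_a,x_b\}=\sum_c\epsilon_{abc}x_c$.
Then $\{q,x_1\}=2(\lambda_3-\lambda_2)x_2x_3$, and cyclically. We have
\[
w_{(0)}=\frac2k\sum_a\lambda_a\sum_{m\ge0}J^a_{-1-m}J^a_m ,
\]
and $J^a_0$ acts on polynomials as $i\{x_a,\cdot\}$. Products of at most two current modes applied to $\Omega$ have $\mathrm{SU}(2)$-spin at most $2$.
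So for a quadratic form $q'$, the vectors $w_{(0)}q'(J)$ and $\frac ik\{q,q'\}(J)$ have the same spin $3$ component.

Suppose that $a=q'(J)+\d j$ is conserved. Since $\d V_2$ has no spin $3$ component, the harmonic part of $\{q,q'\}$ vanishes.
Thus $\{q,q'\}$ is $\sum x_a^2$ times a linear form. It contains no monomial $x_a^3$, so it is zero. Now
\begin{align*}
\Big\{q,\sum\mu_ax_a^2\Big\}&=4x_1x_2x_3\big(\mu_1(\lambda_3-\lambda_2)+\mu_2(\lambda_1-\lambda_3)+\mu_3(\lambda_2-\lambda_1)\big),\\
\{q,x_1x_2\}&=2x_3\big((\lambda_3-\lambda_2)x_2^2+(\lambda_1-\lambda_3)x_1^2\big),
\end{align*}
and cyclically. These four expressions involve different monomials. Hence $q'\in\Span\{\sum x_a^2,q\}$, and $a=\alpha\omega+\beta w+\d j$.
Conversely, all such vectors are conserved by \eqref{eq:cons}.

If $a$ is chiral with speed $v$, it has this form, and \eqref{eq:cons} gives
\[
\alpha w+\beta\,w\cdot w+w_{(0)}j=v(\alpha\omega+\beta w+\d j).
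\]
Modulo $\d V_1$ we have $w_{(0)}j=\frac ik\{q,j\}(J)$, where $j$ is read as a linear form, and $\{q,j\}$ is an off-diagonal quadratic form.
The diagonal part of the equation gives $\alpha=\beta=0$ by Lemma \ref{lm:indep}. The off-diagonal part gives $\{q,j\}=0$, hence $j=0$.
\end{proof}

\begin{theorem}\label{th:main}
The Hamiltonian $H=\sum_a\lambda_aP_{e_a}$ defines a net satisfying (HK1)--(HK7) and the split property,
with the local stress-energy tensor and scale current \eqref{eq:set}. Moreover:
\begin{enumerate}[(a)]
\item Its only symmetries with positive determinant are the dilations. In particular it is not Lorentz covariant for any choice of light cone.
\item It has no non-zero chiral field of dimension two, and it is not a product of conformal theories.
\item Theorem \ref{th:speeds} holds with $n=2$. Consequently, for all $z,z'\in\RR^2$,
\[
\mathfrak A(C+z)\cap\mathfrak A(C+z')=\mathfrak A\big((C+z)\cap(C+z')\big).
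\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{lm:G} and \ref{lm:vir}, $H\in\G$, and its density is $w$.
Theorem \ref{th:class} gives $\sum_aP_{e_a}=\frac{k+2}kP$. So $v_-\ge\frac{k+2}k\min_a\lambda_a>0$, and the axioms hold by \eqref{eq:cone}.
The split property is that of the time-zero net. Since $w\notin\RR\omega$, we have $v_-<v_+$.
Part (a) follows from Theorem \ref{th:boost} and Lemma \ref{lm:indep}, and part (b) from Lemma \ref{lm:cons}.

For (c), let $H'=p\otimes h'\in\G$ commute with $H$ and have density $w'$.
The identity $hh'\xi_\omega=h'h\xi_\omega$ reads $w_{(0)}w'=w'_{(0)}w$, so $w'$ is conserved by \eqref{eq:skew}.
As $w'$ is quasi-primary, Lemma \ref{lm:cons} gives $H'\in\Span\{P,H\}$. Hence $n=2$.
Finally, $(C+z)\cap(C+z')=C+z''$, where the affine function of $z''$ equals $\max(\ell,\ell')$ at $v_\pm$.
\end{proof}

The simplest instance is $k=3$ and $(\lambda_1,\lambda_2,\lambda_3)=(1,2,3)$.
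By (c), the cone algebras intersect exactly as the future cones of a Minkowski plane do, and still no boost exists.

\subsection{A parity invariant example}
The failure is not caused by the absence of signals in the other direction.
Take the tensor product of the net of Theorem \ref{th:main} with its mirror image under $x\mapsto-x$.
It is parity invariant and split, and it satisfies (HK1)--(HK5).
It satisfies (HK6) for the intersection of $C$ with its mirror image, by Takesaki's theorem.
Its fields of dimension two form the space $(V_2\otimes\Omega)\oplus(V_1\otimes V_1)\oplus(\Omega\otimes V_2)$.

A chiral field of speed $v$ creates vectors in the kernel of $H-vP$.
On $\Omega^\perp\otimes\Omega^\perp$ this operator is $p(h-v)\otimes1+1\otimes p(h+v)$.
Because $p$ has Lebesgue spectrum, a vector in its kernel is annihilated by both terms, which is impossible as $h\ge v_->0$.
So the middle component of the field vanishes, and the other two vanish by Lemma \ref{lm:cons}.
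This net therefore has no chiral stress-energy tensor either.

\section{Comments on assumptions and examples}\label{comments}
\subsection{Operator-algebraic assumptions}
Our examples do not satisfy the relativistic spectrum condition for their signal speed, and no product of conformal theories with different speeds does.
With that condition and wedge duality, the modular groups of wedges give the boosts \cite{Bor92}.
In a one-way net the wedge algebra is the cone algebra $\M$, and its modular group consists of dilations.
Theorem \ref{th:main} shows that Poincar\'e covariance in \cite{MT19} cannot be weakened to translation covariance with $H\geq0$,
even if one settles for several commuting conformal symmetries.

Some finiteness condition such as (HK7) is needed in Theorem \ref{th:speeds}, since an infinite tensor product of chiral nets can have infinitely many speeds.
Every diffeomorphism covariant net has an associated unitary vertex operator algebra \cite{HT25}. What we use beyond this are the energy bounds included in strong locality.

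The translations $P_e$ of a subnet are well known from the study of cosets \cite{Koe04}.
For $0\le Q\in\G$, the unitary $e^{iQ}$ implements an endomorphism of $\M$ of the kind introduced by Longo and Witten \cite{LW11}.
Theorem \ref{th:class} classifies the semigroups of such endomorphisms that are scale covariant and have finite speed.

\subsection{Physics literature}
The conclusion of \cite{Sib14} fails for the nets of Section \ref{counter}.
They are unitary, have a unique ground state, a finite signal speed, a local stress-energy tensor and a scale current, and their scaling dimensions are integers of finite multiplicity.
We do not examine the argument of \cite{Sib14} step by step, but no set of assumptions met by these models can suffice.
For one-way nets, Theorem \ref{th:product} gives the exact missing hypothesis, and Theorem \ref{th:speeds} the part of the conclusion that survives.

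The idea of perturbing a chiral theory by an interaction of dimension two is that of \cite{LQY19, HL22},
and anisotropic quadratic expressions in currents go back at least to \cite{HK89}.
What is new here is the construction of the local net at finite level, the proof that no hidden Lorentz or conformal structure exists, and the structure theory.

The equations of motion of our examples are
\[
\d_tJ^1=\Big(\lambda_1+\frac{\lambda_2+\lambda_3}k\Big)\d_xJ^1+\frac{2i}k(\lambda_3-\lambda_2)\,(x_2x_3)(J),
\]
and cyclically, a quantum version of the three-wave equation.
Heuristically, the wave of intermediate speed can decay into the other two, which would explain why only two speeds appear in Theorem \ref{th:main}(c).
We have not used this picture.

\subsection{Open problems}
Our structure theory covers only one-way nets. For a general scale covariant net we do not know whether the time-zero net is M\"obius covariant.
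We also do not know whether the map $H\mapsto w$ of Theorem \ref{th:class} is onto when Virasoro vectors do not span the Hermitian quasi-primaries of weight two.
Finally, it would be interesting to compute $v_\pm$ in our examples and to develop their scattering theory.

\appendix
\section{Pointlike vectors}\label{app}
The following lemma is close to arguments in \cite{FJ96, GLW98}.

\begin{lemma}\label{lm:point}
Let $n\ge1$ and $\xi\in\E$. Suppose that $\hat g(p)p^n\otimes\xi\in\K(I)$ for every bounded interval $I$ and every real $g\in C_c^\infty(I)$.
Then $\xi=\xi_a$ for a Hermitian $a\in V_n$.
\end{lemma}
\begin{proof}
Choose an orthogonal basis of Hermitian quasi-primary vectors $\phi$ of weights $m\ge1$.
The spaces $\H_\phi=L^2\otimes\xi_\phi$ decompose $\Omega^\perp$ into irreducible M\"obius representations, so $\xi=\sum c_\phi\xi_\phi$.
Let $\K_\phi(I)$ be the closure of $\{\phi(f)\Omega:f\in C_c^\infty(I,\RR)\}$.
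It is contained in $\K(I)$, is invariant under the modular group of $\K(I)$, and is cyclic in $\H_\phi$.
By Takesaki's theorem for standard subspaces \cite{Lon08}, the projection onto $\H_\phi$ maps $\K(I)$ onto $\K_\phi(I)$.
Hence $c_\phi\,\hat g(p)p^n\otimes\xi_\phi\in\K_\phi(I)$.

For real $f$ supported in $I$ we have $\int_{|p|<\epsilon}|\hat f|^2dp\le2\epsilon|I|\,\|f\|_2^2$.
Taking $\epsilon$ small, we see that $\|f\|_2^2$ is bounded by a constant times $\int_0^\infty p^{2m-1}|\hat f|^2dp$.
So each vector of $\K_\phi(I)$ is $\hat f(p)p^m\otimes\xi_\phi$ with $f\in L^2(I)$, and $\hat f$ is bounded.
Thus $c_\phi\,p^{n-m}\hat g(p)$ is bounded near $p=0$. Choosing $\hat g(0)\ne0$, we get $c_\phi=0$ for $m>n$.

It follows that $\xi=\xi_a$ with $a=\sum_{m\le n}c_\phi(-i\d)^{n-m}\phi\in V_n$.
Write $a=a_1+ia_2$ with $a_1,a_2$ Hermitian. Then $a_2(g)\Omega\in\K(I)\cap i\K(I)=\{0\}$, so $a_2=0$.
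\end{proof}

\end{document}
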